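\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Singu}{\operatorname{Sing}(u)}

\title[Generalized characteristics and the energy gap]{Generalized characteristics and the energy gap: global propagation of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Tonelli Hamiltonians on $\R^n$, we give a short proof that each singular point of a Lipschitz semiconcave solution of $H(x,Du)=0$ is the origin of a generalized characteristic which is singular at all times. The proof rests on two mean value inequalities for the minimum of $H$ over the superdifferential. It shows that every strict characteristic issuing from a singular point has this property.
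\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the Legendre transform of a Tonelli Lagrangian $L\in C^2(\R^n\times\R^n)$, and let $u$ be a semiconcave viscosity solution of
\begin{equation}\label{eq:HJ}
H(x,Du(x))=0\qquad(x\in\R^n).
\end{equation}
We write $D^+u(x)$ for the superdifferential of $u$ at $x$, and $\Singu$ for the set of points where $u$ is not differentiable. The question considered here is whether a singularity, once present, can be followed forever.

Albano and Cannarsa \cite{AC} showed that it can be followed for a short time along a \emph{generalized characteristic}, that is, a Lipschitz solution of
\begin{equation}\label{eq:GC}
\dot\bx(t)\in\co H_p\big(\bx(t),D^+u(\bx(t))\big)\quad\text{for a.e. }t.
\end{equation}
Their construction was simplified in \cite{Yu,CY}. A distinguished class of solutions of \eqref{eq:GC}, studied in \cite{KS,SA,CCHW}, is obtained by selecting the point $p^\#(x)$ at which $H(x,\cdot)$ is least on $D^+u(x)$:
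\begin{equation}\label{eq:SC}
\dot\bx(t)=H_p\big(\bx(t),p^\#(\bx(t))\big)\quad\text{for a.e. }t.
\end{equation}
We call these \emph{strict characteristics}. The obstacle to a global result is that $\Singu$ need not be closed, so a singular arc might run into a point of differentiability.

We work under the hypotheses of Cannarsa and Cheng \cite{CC}, which are required for all $(x,v)\in\R^n\times\R^n$.
\begin{enumerate}
\item[(L1)] $L_{vv}(x,v)\geqslant\nu(|v|)I$, with $\nu$ positive and nonincreasing.
\item[(L2)] $\theta(|v|)-c_0\leqslant L(x,v)\leqslant\overline\theta(|v|)$, with $c_0>0$ and $\theta,\overline\theta$ nonnegative and superlinear.
\item[(L3)] $|D^\alpha L(x,v)|\leqslant K(|v|)$ for $|\alpha|=1,2$, with $K$ nondecreasing.
\end{enumerate}

\begin{description}
\item[Propagation result] Assume (L1)--(L3), let $u$ be a Lipschitz semiconcave viscosity solution of \eqref{eq:HJ}, and let $x\in\Singu$. Then some generalized characteristic $\bx:[0,+\infty)\to\R^n$ with $\bx(0)=x$ satisfies $\bx(t)\in\Singu$ for every $t\geqslant0$. In fact, strict characteristics issuing from $x$ exist on $[0,+\infty)$, and all of them have this property.
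\end{description}

The first assertion is the main theorem of \cite{CC}. The argument given there follows the maximizers in the positive Lax--Oleinik operator. It needs a priori bounds for action minimizers, convexity and $C^{1,1}$ estimates for the fundamental solution, and the identification of the curve of maximizers with a solution of \eqref{eq:GC}. That curve is indeed singular, but the identification fails in general (Appendix~\ref{app:example}), so we take a different route.

For Hamiltonians that are quadratic in $p$, global propagation was proved in \cite{ACNS,CMS,Al,ACCM,magnetic}. For general Tonelli Hamiltonians, the closest work is that of Cannarsa, Cheng, Hong and Wang \cite{CCHW}; see also \cite{cut} and the survey \cite{survey}. They prove that the cut locus, a set lying between $\Singu$ and its closure, is forward invariant under \eqref{eq:GC}. They also prove that a strict characteristic issuing from a cut point is singular on a dense set of times. Whether strict characteristics preserve $\Singu$ itself is left open in \cite[\S1.5]{CCHW}, and the second assertion above answers this question.

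Our proof uses no fundamental solution, no action minimizers and no Hamiltonian flow. It follows one scalar function along a strict characteristic, the \emph{energy gap}
\[
e(t)=-H\big(\bx(t),p^\#(\bx(t))\big)\geqslant0,
\]
which is positive exactly when $\bx(t)\in\Singu$.

\begin{description}
\item[Mean value inequalities] Let $\bar e(t,T)$ be the average of $e$ over $[t,T]$.
\begin{enumerate}
\item[(a)] $e(t)\leqslant\bar e(t,T)+\mathrm{const}\cdot(T-t)$ whenever $t<T$.
\item[(b)] If $e(T)=0$, then $e(t)\leqslant\frac32\,\bar e(t,T)$ for all $t<T$ close to $T$.
\end{enumerate}
\end{description}

Suppose that $e$ has a first zero $T>0$. Then (a) gives $e(t)=O(T-t)$. Averaging halves a linear bound, so (b) improves any such bound by the factor $3/4$. Hence $e$ already vanishes before $T$, which is absurd.

Several ingredients are borrowed. The variational description of strict characteristics (Lemma~\ref{lem:action}) and their existence come from \cite{CCHW}, which builds on the mollification method of \cite{Yu,CY}; we reprove both facts. One-sided bounds on the energy, like the one deduced from (a), appear for particular arcs in \cite{AC,CY,CC}. The variations used for (b) are those of the classical proof that $u$ is differentiable along calibrated curves \cite{Fathi}. The last step follows the pattern of the Krasnosel'skii--Krein uniqueness criterion for ordinary differential equations \cite{KK}. What we believe to be new is inequality (b) and its combination with (a).

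Section~\ref{sec:prelim} fixes notation and recalls the standard facts we use. Section~\ref{sec:main} proves the two inequalities and the propagation result. Appendix~\ref{app:existence} constructs strict characteristics. Appendix~\ref{app:example}, which is not needed for the proof, contains the example mentioned above.

\section{Preliminaries}\label{sec:prelim}

From now on $L$ satisfies (L1)--(L3), and $u$ is a viscosity solution of \eqref{eq:HJ} with Lipschitz constant $\ell$ and semiconcavity constant $C\geqslant0$. The latter means that $u-\frac C2|\cdot|^2$ is concave on $\R^n$.

\subsection{Semiconcave functions}
Let $D^*u(x)$ be the set of limits of sequences $Du(x_k)$, where $x_k\to x$ and $u$ is differentiable at $x_k$. The following textbook facts can be found in \cite[Chapter~3]{CS}.

\begin{Pro}\label{pro:sc}
Let $x\in\R^n$.
\begin{enumerate}
\item[\rm(a)] A vector $p$ belongs to $D^+u(x)$ if and only if
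\begin{equation}\label{eq:sc}
u(y)\leqslant u(x)+\langle p,y-x\rangle+\tfrac C2|y-x|^2\qquad\forall y\in\R^n.
\end{equation}
\item[\rm(b)] $D^+u(x)$ is a nonempty compact convex subset of $\{|p|\leqslant\ell\}$, and the set-valued map $D^+u$ is upper semicontinuous.
\item[\rm(c)] $D^+u(x)$ is a singleton if and only if $u$ is differentiable at $x$.
\item[\rm(d)] $D^+u(x)=\co D^*u(x)$.
\end{enumerate}
\end{Pro}

\subsection{Tonelli Lagrangians}
By Legendre duality, $H$ is of class $C^2$ and
\begin{equation}\label{eq:Fenchel}
L(x,v)\geqslant\langle p,v\rangle-H(x,p),\quad\text{with equality if and only if }v=H_p(x,p).
\end{equation}
For $v=H_p(x,p)$ one has $H_{pp}(x,p)=L_{vv}(x,v)^{-1}>0$ and $H_x(x,p)=-L_x(x,v)$. Moreover $\langle p,v\rangle-L(x,v)=H(x,p)\geqslant-L(x,0)$, so (L2) gives $\theta(|v|)\leqslant c_0+\overline\theta(0)+|p||v|$. By superlinearity and (L3), there are constants $M,N$ such that
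\begin{equation}\label{eq:bounds}
|H_p(x,p)|\leqslant M,\qquad|H_x(x,p)|\leqslant N\qquad(x\in\R^n,\ |p|\leqslant\ell).
\end{equation}

\subsection{Hamilton--Jacobi equations}
A viscosity solution satisfies \eqref{eq:HJ} wherever it is differentiable. By continuity,
\begin{equation}\label{eq:reach}
H(x,p)=0\qquad\forall p\in D^*u(x).
\end{equation}
The strictly convex function $H(x,\cdot)$ has a unique minimum point $p^\#(x)$ on $D^+u(x)$. We set
\[
\eta(x)=-H(x,p^\#(x))=\max_{p\in D^+u(x)}\big(-H(x,p)\big).
\]
This function is upper semicontinuous by Proposition~\ref{pro:sc}(b). It is nonnegative by \eqref{eq:reach}, and it vanishes where $u$ is differentiable. If $x\in\Singu$, then $D^*u(x)$ contains two distinct points by Proposition~\ref{pro:sc}(c),(d), and $H(x,\cdot)$ is negative at their midpoint. Thus
\begin{equation}\label{eq:sing}
\Singu=\{x\in\R^n:\eta(x)>0\}.
\end{equation}

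\subsection{Generalized characteristics}

\begin{defn}
A Lipschitz arc is a \emph{generalized characteristic} if it satisfies \eqref{eq:GC}, and a \emph{strict characteristic} if it satisfies \eqref{eq:SC}.
\end{defn}

A strict characteristic (a ``strict singular characteristic'' in \cite{CCHW}) is a generalized characteristic, because $p^\#(x)\in D^+u(x)$. It is $M$-Lipschitz by \eqref{eq:bounds}.

\begin{Lem}[\cite{CCHW}]\label{lem:action}
Every Lipschitz arc $\xi:[a,b]\to\R^n$ satisfies
\[
\int_a^bL(\xi,\dot\xi)\,d\tau-u(\xi(b))+u(\xi(a))\geqslant\int_a^b\eta(\xi)\,d\tau\geqslant0.
\]
The first inequality is an equality if and only if $\xi$ is a strict characteristic.
\end{Lem}

\begin{proof}
At almost every $\tau\in(a,b)$ both $\xi$ and $u\circ\xi$ are differentiable. Fix such a $\tau$ and let $p=p^\#(\xi(\tau))$. By \eqref{eq:sc}, the function
\[
r\mapsto u(\xi(r))-\langle p,\xi(r)\rangle-\tfrac C2|\xi(r)-\xi(\tau)|^2
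\]
has a maximum at $r=\tau$, so $(u\circ\xi)'(\tau)=\langle p,\dot\xi(\tau)\rangle$. Now \eqref{eq:Fenchel} gives
\[
L(\xi(\tau),\dot\xi(\tau))-(u\circ\xi)'(\tau)\geqslant\eta(\xi(\tau)),
\]
with equality if and only if $\dot\xi(\tau)=H_p(\xi(\tau),p)$. It remains to integrate.
\end{proof}

\begin{Pro}[\cite{CCHW}]\label{pro:existence}
For each $x\in\R^n$ there is a strict characteristic $\bx:[0,+\infty)\to\R^n$ with $\bx(0)=x$.
\end{Pro}

A proof is given in Appendix~\ref{app:existence}.

\section{Generalized characteristics and the energy gap}\label{sec:main}

Let $\bx:[0,+\infty)\to\R^n$ be a strict characteristic and put $e(t)=\eta(\bx(t))$. The function $e$ is nonnegative and upper semicontinuous. By Lemma~\ref{lem:action},
\begin{equation}\label{eq:identity}
\int_t^Te\,d\tau=\int_t^TL(\bx,\dot\bx)\,d\tau-u(\bx(T))+u(\bx(t))\qquad(0\leqslant t<T).
\end{equation}

\subsection{Mean value inequalities}
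Both inequalities are lower bounds for the right-hand side of \eqref{eq:identity}. The first one shows that $e$ decreases at most linearly.

\begin{Lem}\label{lem:linear}
With $\kappa=NM+CM^2+1$, we have
\[
e(t)\leqslant e(T)+\kappa(T-t)\qquad(0\leqslant t\leqslant T).
\]
\end{Lem}

\begin{proof}
Let $t<T$, $s=T-t$, $y=\bx(t)$ and $p=p^\#(y)$, so that $H(y,p)=-e(t)$. By \eqref{eq:Fenchel} and \eqref{eq:bounds}, for almost every $\tau\in[t,T]$,
\[
L(\bx(\tau),\dot\bx(\tau))\geqslant\langle p,\dot\bx(\tau)\rangle-H(\bx(\tau),p)\geqslant\langle p,\dot\bx(\tau)\rangle+e(t)-NM(\tau-t).
\]
By \eqref{eq:sc}, we also have $u(\bx(T))-u(y)\leqslant\langle p,\bx(T)-y\rangle+\frac12CM^2s^2$. Inserting these two bounds in \eqref{eq:identity} gives
\[
\frac1s\int_t^Te\,d\tau\geqslant e(t)-\frac{\kappa-1}2\,s.
\]
Hence $g(\tau)=e(\tau)+\kappa\tau$ satisfies
\[
g(t)<\frac1{T-t}\int_t^Tg\,d\tau\qquad(0\leqslant t<T).
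\]
Being upper semicontinuous, $g$ attains its maximum on $[0,T]$. The last inequality rules out every $t<T$ as a maximum point. So $g(t)\leqslant g(T)$ on $[0,T]$, as claimed.
\end{proof}

The second inequality holds near a zero of $e$ and has no additive error.

\begin{Lem}\label{lem:mean}
If $T>0$ and $e(T)=0$, then there exists $\delta\in(0,T]$ such that
\[
e(t)\leqslant\frac32\cdot\frac1{T-t}\int_t^Te\,d\tau\qquad(T-\delta\leqslant t<T).
\]
\end{Lem}

\begin{proof}
By \eqref{eq:sing}, $u$ is differentiable at $x_*=\bx(T)$. Set
\[
p_*=Du(x_*),\qquad v_*=H_p(x_*,p_*),\qquad Q=L_{vv}(x_*,v_*)=H_{pp}(x_*,p_*)^{-1}.
\]
Below, $o(1)$ denotes quantities that tend to $0$ as $t\uparrow T$, uniformly with respect to the index $j$ and to almost every $\tau\in[t,T]$. By upper semicontinuity, $D^+u(\bx(\tau))$ lies within $o(1)$ of $p_*$. Therefore $\dot\bx(\tau)=v_*+o(1)$ by \eqref{eq:SC}.

Let $t<T$, $s=T-t$, $y=\bx(t)$ and $p=p^\#(y)$. By Proposition~\ref{pro:sc}(d), $p$ is a finite convex combination $\sum_j\mu_jp_j$ of points $p_j\in D^*u(y)$. Define
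\[
w_j=Q^{-1}(p_j-p),\qquad\sigma=\sum_j\mu_j\langle Qw_j,w_j\rangle.
\]
Then $w_j=o(1)$ and
\begin{equation}\label{eq:w}
\sum_j\mu_jw_j=0,\qquad\sum_j\mu_j\langle p_j,w_j\rangle=\sigma,\qquad\sum_j\mu_j|w_j|^2\leqslant\|Q^{-1}\|\,\sigma.
\end{equation}

We first compare $e(t)$ with $\sigma$. By \eqref{eq:reach} and Taylor's formula for $H(y,\cdot)$ at $p$, with increment $p_j-p=Qw_j$,
\[
0=H(y,p_j)=-e(t)+\langle H_p(y,p),Qw_j\rangle+\tfrac12\langle Qw_j,w_j\rangle+o(1)|w_j|^2.
\]
When we average with the weights $\mu_j$, the linear terms cancel by \eqref{eq:w}. This leaves
\begin{equation}\label{eq:gap}
e(t)=\big(\tfrac12+o(1)\big)\sigma.
\end{equation}

Next we compare $\int_t^Te$ with $\sigma$, using the arcs
\[
\xi_j(\tau)=\bx(\tau)-(T-\tau)w_j\qquad(t\leqslant\tau\leqslant T),
\]
which join $y-sw_j$ to $x_*$. Lemma~\ref{lem:action} and \eqref{eq:sc} give
\[
\int_t^TL(\xi_j,\dot\xi_j)\,d\tau\geqslant u(x_*)-u(y-sw_j)\geqslant u(x_*)-u(y)+s\langle p_j,w_j\rangle-\tfrac C2s^2|w_j|^2.
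\]
On the other hand, Taylor's formula for $L$ at $(\bx(\tau),\dot\bx(\tau))$, with increment $(-(T-\tau)w_j,\,w_j)$, reads
\[
L(\xi_j,\dot\xi_j)=L(\bx,\dot\bx)+\big\langle L_v(\bx,\dot\bx)-(T-\tau)L_x(\bx,\dot\bx),w_j\big\rangle+\tfrac12\langle Qw_j,w_j\rangle+o(1)|w_j|^2.
\]
Indeed, the second derivatives of $L$ are evaluated within $o(1)$ of $(x_*,v_*)$, and those involving $x$ carry a factor $T-\tau=o(1)$. Substitute this expansion in the preceding inequality and average with the weights $\mu_j$. By \eqref{eq:w},
\[
\int_t^TL(\bx,\dot\bx)\,d\tau+\big(\tfrac12+o(1)\big)s\sigma\geqslant u(x_*)-u(y)+\big(1+o(1)\big)s\sigma.
\]
In view of \eqref{eq:identity} and \eqref{eq:gap}, this means that
\[
\frac1s\int_t^Te\,d\tau\geqslant\big(\tfrac12+o(1)\big)\sigma=\big(1+o(1)\big)e(t).
\]
The last factor $1+o(1)$ exceeds $2/3$ when $t$ is close to $T$.
\end{proof}

\subsection{Propagation of singularities}

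\begin{The}\label{thm:strict}
If $\bx:[0,+\infty)\to\R^n$ is a strict characteristic and $\bx(0)\in\Singu$, then $\bx(t)\in\Singu$ for every $t\geqslant0$.
\end{The}

\begin{proof}
By \eqref{eq:sing}, we know that $e(0)>0$ and must show that $e$ has no zero. Suppose it has one, and let $T$ be the infimum of its zeros. Lemma~\ref{lem:linear} gives $e(T)\leqslant\kappa(T'-T)$ for every zero $T'$. Hence $e(T)=0$, and so $T>0$.

Take $\delta$ from Lemma~\ref{lem:mean} and let
\[
m=\sup_{T-\delta\leqslant t<T}\frac{e(t)}{T-t}.
\]
By Lemma~\ref{lem:linear}, $0\leqslant m\leqslant\kappa$. By Lemma~\ref{lem:mean}, for $T-\delta\leqslant t<T$,
\[
e(t)\leqslant\frac3{2(T-t)}\int_t^Tm(T-\tau)\,d\tau=\frac34\,m(T-t).
\]
Thus $m\leqslant\frac34m$, that is, $m=0$. Then $e(T-\delta)=0$, contrary to the choice of $T$.
\end{proof}

\begin{The}\label{thm:global}
Assume {\rm(L1)--(L3)} and let $u$ be a Lipschitz semiconcave viscosity solution of \eqref{eq:HJ}. Every $x\in\Singu$ is the initial point of a generalized characteristic $\bx:[0,+\infty)\to\R^n$ whose image is contained in $\Singu$.
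\end{The}

\begin{proof}
Apply Theorem~\ref{thm:strict} to the arc provided by Proposition~\ref{pro:existence}.
\end{proof}

\begin{Rem}
The identity \eqref{eq:identity} holds only for strict characteristics. We make no claim about the other solutions of \eqref{eq:GC}, and we neither use nor prove uniqueness for \eqref{eq:SC}.
\end{Rem}

\subsection{The torus and other manifolds}
If $L$ is $\Z^n$-periodic in $x$, then (L3) is automatic, and periodic viscosity solutions are Lipschitz and semiconcave \cite{Fathi}. So the torus version of the propagation result in \cite{CC} is a special case of Theorem~\ref{thm:global}.

The proof of Theorem~\ref{thm:strict} needs the two lemmas only at times close to $T$, and all the arcs involved then stay close to $\bx(T)$. It can therefore be read in a single chart, where \eqref{eq:bounds} holds by compactness. Since $p^\#$, $\eta$ and \eqref{eq:SC} do not depend on coordinates, Theorem~\ref{thm:strict} also holds for weak KAM solutions of Tonelli Hamiltonians on closed manifolds. This is the setting of the question in \cite{CCHW}.

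\appendix

\section{Existence of strict characteristics}\label{app:existence}

\begin{proof}[Proof of Proposition~\ref{pro:existence}]
Let $u_k$ be standard mollifications of $u$. They are smooth, $\ell$-Lipschitz and semiconcave with constant $C$, and they converge to $u$ uniformly. By \eqref{eq:bounds}, the problem
\[
\dot x_k=H_p(x_k,Du_k(x_k)),\qquad x_k(0)=x,
\]
has an $M$-Lipschitz solution on $[0,+\infty)$. Along a subsequence, $x_k$ converges locally uniformly to an $M$-Lipschitz arc $\bx$, and then $\dot x_k\to\dot\bx$ weakly$^*$ in $L^\infty$. Put $q_k=Du_k(x_k)$ and fix $T>0$. The equality case of \eqref{eq:Fenchel} gives
\begin{equation}\label{eq:approx}
\int_0^TL(x_k,\dot x_k)\,d\tau-u_k(x_k(T))+u_k(x)=\int_0^T-H(x_k,q_k)\,d\tau.
\end{equation}

On the left-hand side, convexity gives
\[
L(x_k,\dot x_k)\geqslant L(x_k,\dot\bx)+\langle L_v(x_k,\dot\bx),\dot x_k-\dot\bx\rangle.
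\]
Since $L(x_k,\dot\bx)\to L(\bx,\dot\bx)$ and $L_v(x_k,\dot\bx)\to L_v(\bx,\dot\bx)$ in $L^\infty(0,T)$, it follows that $\liminf_k\int_0^TL(x_k,\dot x_k)\geqslant\int_0^TL(\bx,\dot\bx)$.

On the right-hand side, the integrands are uniformly bounded. Passing to the limit in \eqref{eq:sc}, written for $u_k$ at $x_k(\tau)$, we see that every cluster point of $q_k(\tau)$ lies in $D^+u(\bx(\tau))$. Hence $\limsup_k\big(-H(x_k(\tau),q_k(\tau))\big)\leqslant\eta(\bx(\tau))$.

By Fatou's lemma, \eqref{eq:approx} now yields
\[
\int_0^TL(\bx,\dot\bx)\,d\tau-u(\bx(T))+u(x)\leqslant\int_0^T\eta(\bx)\,d\tau.
\]
So equality holds in Lemma~\ref{lem:action}, and $\bx$ is a strict characteristic on $[0,T]$ for every $T$.
\end{proof}

\section{The curve of maximizers need not be a generalized characteristic}\label{app:example}

Let $A_t(x,y)$ be the least action of an arc joining $x$ to $y$ in time $t$, and let $\mathbf y(t)$ maximize $u-A_t(x,\cdot)$. Theorem~3.6 in the arXiv version of \cite{CC} asserts that, for $x\in\Singu$, the arc $\mathbf y$ solves \eqref{eq:GC} on an interval $[0,t_0]$ independent of $x$.

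On $\R^2$ take $L(x,v)=\frac12(|v|^2+1)$, so that $H(x,p)=\frac12(|p|^2-1)$ and $A_t(x,y)=\frac{|y-x|^2}{2t}+\frac t2$. The function
\[
u(y)=\min_{i=1,2,3}\langle a_i,y\rangle,\qquad a_1=(1,0),\quad a_2=\big(\tfrac35,\tfrac45\big),\quad a_3=\big(\tfrac35,-\tfrac45\big),
\]
is a concave Lipschitz viscosity solution of \eqref{eq:HJ}. Its superdifferential at the origin is the triangle
\[
P=\co\{a_1,a_2,a_3\}=\big\{(\alpha,\beta):\alpha\geqslant\tfrac35,\ 2\alpha+|\beta|\leqslant2\big\}.
\]
For $\varepsilon>0$ the point $x=-\varepsilon(2,1)$ is singular, because both $a_1$ and $a_2$ realize the minimum there.

By strict concavity of $u-A_t(x,\cdot)$, we have $\mathbf y(t)=0$ if and only if $-x/t\in P$, that is, if and only if $\frac52\varepsilon\leqslant t\leqslant\frac{10}3\varepsilon$. On this interval $\dot{\mathbf y}=0$, whereas $\co H_p(0,D^+u(0))=P$ does not contain $0$. For small $\varepsilon$ the interval lies in $[0,t_0]$, so $\mathbf y$ violates \eqref{eq:GC} there.

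\end{document}
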